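\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Estimating the Nuclear Norm of a Bounded Matrix\\ Takes $n^2/\log^{\Theta(1)} n$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given query access to an $n\times n$ matrix with entries in $[-1,1]$, we study the problem of estimating its nuclear norm, which is at most $n^{3/2}$, to within $\eps n^{3/2}$. For constant $\eps$, the known bounds were $\Omega(n)$ and the trivial $n^2$. We give an algorithm that samples $O(n/(\eps^2\log n))$ indices, makes $O(n^2/(\eps^4\log^2 n))$ non-adaptive queries, and recovers the entire spectrum to $\ell_1$-error $\eps n^{3/2}$. It repairs the matrix so that overlapping cycles contribute little variance, and then counts cycles. For a small constant $\eps$, we prove that every algorithm, even an adaptive one, needs $\Omega(n/\log n)$ samples and $\Omega(n^2/\log^6 n)$ queries.

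The lower bound technique also applies to testing positive semidefiniteness in squared Frobenius distance. There we show that adaptive testers with two-sided error need $\tilde\Omega(1/\eps^2)$ queries, which matches the recent non-adaptive upper bound up to logarithmic factors.
\end{abstract}

\section{Introduction}

The spectrum is among the most informative summaries of a matrix, and a long line of work asks how much of it can be learned without reading the whole input. A standard setting for this question is the \emph{bounded-entry model} of Balcan, Li, Woodruff and Zhang~\cite{BLWZ19}, in which an algorithm queries entries of an unknown matrix $A\in[-1,1]^{n\times n}$. Singular values of order $n$ can be approximated from a submatrix of constant size~\cite{BDDMR24,SW25}. A typical singular value, however, is at most of order $\sqrt n$, and a submatrix of constant size says little about these.

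The basic statistic of the typical singular values is the \emph{nuclear norm} (or Schatten-$1$ norm) $\|A\|_*$, the sum of all singular values. For an adjacency matrix, it is the energy of the graph. Since $\|A\|_*\le\sqrt n\|A\|_F\le n^{3/2}$, the natural goal is additive error $\eps n^{3/2}$. A non-adaptive lower bound of $\Omega(n)$ queries was proved in~\cite{BLWZ19}. Bakshi, Chepurko and Jayaram~\cite{BCJ20} gave stronger bounds for polynomially small $\eps$, and left open the query complexity of this and related problems. To our knowledge, for constant $\eps$ there was neither an algorithm with $o(n^2)$ queries nor a superlinear lower bound.

We show that $o(n^2)$ queries suffice, and that the saving can only be polylogarithmic. The algorithm reads one random principal submatrix and uses it in two steps:
\begin{enumerate}
\item A first batch of indices defines a \emph{repaired} matrix. It is close to $A$ in nuclear norm and has no large eigenvalues, and its entries can be computed from few entries of $A$.
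\item A second batch is used to count weighted cycles in the repaired matrix. These counts estimate the moments of its spectrum.
\end{enumerate}
The plan parallels the analysis of the metric tester of Bao, Kannan and Waingarten~\cite{BKW25}. They observed that when a subgraph count has the right mean but a large variance, the overlaps responsible for the variance may be removable by a cheap modification of the input. Their argument concerns violating triangles and Hamming distance, while ours concerns long cycles and the nuclear norm.

We then turn to testing whether a matrix is positive semidefinite (PSD). The non-adaptive complexity of this problem was recently determined up to logarithmic factors~\cite{BCJ20,NV26}. We show that adaptivity does not change it by more than such factors.

\subsection{Our Contributions}

\paragraph{Estimating the Spectrum.} Let $\calC_n$ be the set of symmetric $n\times n$ matrices with entries in $[-1,1]$, and let $\lambda_1(A)\ge\dots\ge\lambda_n(A)$ be the eigenvalues of $A\in\calC_n$.

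\begin{theorem}[Spectrum Estimation---Upper Bound]\label{thm:upper}
For all large enough $n$ and all $\eps\in(0,1)$, there is a non-adaptive randomized algorithm which, given query access to $A\in\calC_n$, has the following guarantees:
\begin{itemize}
\item It uses $O(n/(\eps^2\log n))$ samples, $O(n^2/(\eps^4\log^2 n))$ queries, and polynomial time.
\item With probability at least $2/3$, it outputs $\tilde\lambda_1,\dots,\tilde\lambda_n$ with $\sum_i|\lambda_i(A)-\tilde\lambda_i|\le\eps n^{3/2}$.
\end{itemize}
\end{theorem}

In particular, $\sum_i|\tilde\lambda_i|$ is within $\eps n^{3/2}$ of $\|A\|_*$. Applying the theorem to $\left(\begin{smallmatrix}0&A\\A^\top&0\end{smallmatrix}\right)$ gives the same bounds for the singular values of a non-symmetric $A$. The lower bound already holds for the nuclear norm alone.

\begin{theorem}[Nuclear Norm Estimation---Lower Bound]\label{thm:lower}
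There is a constant $\eps_0>0$ such that the following holds. Any adaptive algorithm which, for every $A\in\calC_n$, estimates $\|A\|_*$ to within $\eps_0n^{3/2}$ with probability at least $2/3$ must use $\Omega(n/\log n)$ samples and $\Omega(n^2/\log^6n)$ queries. A non-adaptive algorithm must make $\Omega(n^2/\log^4 n)$ queries.
\end{theorem}

Thus for every fixed $\eps\le\eps_0$, both problems have sample complexity $\Theta(n/\log n)$ and query complexity $n^2/\log^{\Theta(1)}n$. We do not determine the power of the logarithm in the query complexity, which lies between $2$ and $6$.

\paragraph{Testing Positive Semidefiniteness.} A matrix $A\in\calC_n$ is \emph{$\eps$-far from PSD} if $\|A-P\|_F^2\ge\eps n^2$ for all $P\succeq0$. Equivalently, the squares of its negative eigenvalues sum to at least $\eps n^2$.

\begin{theorem}[Testing PSD---Lower Bound]\label{thm:psd}
Let $\eps>0$ be small enough and $n\ge1/\eps$. Any adaptive algorithm which accepts PSD matrices in $\calC_n$ and rejects those that are $\eps$-far from PSD, each with probability at least $2/3$, must make $\Omega\big(1/(\eps^2\log^{10}(1/\eps))\big)$ queries.
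\end{theorem}

Nenadov and Verlinde~\cite{NV26} showed that $O(1/\eps^2)$ non-adaptive queries suffice. The $\tilde\Omega(1/\eps^2)$ lower bound of~\cite{BCJ20} is for non-adaptive testers. For adaptive testers, the best earlier bound we know of is $\tilde\Omega(1/\eps)$, which follows from their result for the spectral norm.

\subsection{Related Work}

The closest work is~\cite{BLWZ19,BCJ20}. The latter shows that distinguishing $\|A\|_*\ge\eps n^{3/2}$ from a value smaller by a factor $1-1/\mathrm{polylog}(1/\eps)$ takes $\tilde\Omega(1/\eps^4)$ non-adaptive queries, for $\eps\ge n^{-1/2}$. This is nearly quadratic only when the norm is close to $n$, whereas Theorem~\ref{thm:lower} is at the scale $n^{3/2}$. The algorithms of~\cite{BDDMR24,SW25} approximate each eigenvalue to within $\delta n$, and the better of them samples $\tilde O(1/\delta^2)$ indices. This exceeds $n$ at the accuracy $\delta=\eps/\sqrt n$ that we need on average.

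Our algorithm uses several known tools. Recovering a spectrum from cycle counts is due to Kong and Valiant~\cite{KV17} for covariance matrices of bounded norm; see~\cite{CKSV18} for graphs and~\cite{KO19} for sampled entries. Removing large eigenvalues before matching moments was used in~\cite{BJMMR25}, with matrix-vector queries. Our repair is a regularized skeleton decomposition~\cite{CD13}, analyzed by the ridge sampling argument of~\cite{CMM17}.

The lower bounds use pairs of distributions with matching moments, as in the $n/\log n$ bounds for estimating properties of distributions~\cite{VV11,WY19}. Our sample lower bound adapts those arguments directly. For Max-Cut, He~\cite{He26} expands the likelihood of a planted sign vector over even subgraphs of the query graph and bounds it by hypercontractivity. We do the same, but his adaptive bound is polynomially weaker than his non-adaptive one, and we cannot afford that loss. Our treatment of adaptivity, Lemma~\ref{lem:tree}, is a version of the Fourier growth bounds for decision trees~\cite{Tal20,SSW21} that takes the sparsity of a set family into account. Induction on the degree through martingales appears in~\cite{GTW21}.

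\subsection{Technical Overview}

\paragraph{Spectrum Estimation Upper Bound.} The trace of $A^k$ is a sum over closed walks of length $k$, so it has an unbiased estimator that sums over the cycles in a sample. As with the triangles of~\cite{BKW25}, the variance comes from pairs of cycles that share vertices. There, the contribution of these pairs is governed by the number of triangles through a point or a pair of points. Here it is governed by the row norms of the powers of $A$, and a single large eigenvalue can make these enormous.

The analysis in~\cite{BKW25} modifies the entries around overloaded points and pairs, and shows that there are too few of them to affect the distance. The analogous fact for us is that eigenvalues of absolute value above $B\sqrt n$ carry at most $n^{3/2}/B$ of the nuclear norm. There is one important difference. A tester only needs to find one witness, so its repair can stay in the analysis, while an estimator must count cycles in the repaired matrix itself. We therefore build the repair from a first batch of samples, in the spirit of the skeletons of~\cite{PR03,BKW25}. This takes $O(n\log n/B^2)$ indices (Lemma~\ref{lem:repair}).

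After the repair and a rescaling, $n/B^2$ samples, up to a constant, for each position on the cycle give variance $2^k/n$ for the $k$-th moment (Lemma~\ref{lem:cycles}). We can thus afford $K=\Theta(\log n)$ moments. These locate the eigenvalues to an average accuracy of $O(B\sqrt n/K)$, so we take $B=\Theta(\eps\log n)$.

\paragraph{Nuclear Norm Lower Bound.} We add noise to a sum of $\Theta(n)$ random rank-one matrices. Their strengths come from one of two distributions which share $\Theta(\log n)$ moments but have different mean absolute values. By a hybrid argument, it is enough to show that changing the distribution of one strength is detected with advantage $o(1/n)$.

The acceptance probability is a polynomial in this strength, and its $\ell$-th coefficient is a signed sum over the even subgraphs with $\ell$ edges in the query graph. Matching moments cancels the small values of $\ell$. For large $\ell$, a graph with $q$ edges has at most $O(\sqrt q)^\ell$ even subgraphs with $\ell$ edges, and non-adaptive queries enjoy square-root cancellation among them. The main step is that adaptive queries enjoy the same cancellation, up to a factor $O(\sqrt{\log n})$ per edge (Lemma~\ref{lem:tree}).

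\paragraph{PSD Testing Lower Bound.} We use the same model, with strengths that are all positive in one case and negative with constant probability in the other.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm of a vector, $\|\cdot\|$ for the operator norm, and $\|Z\|_p=(\E|Z|^p)^{1/p}$ for a random variable $Z$. For distributions on $[-1,1]$, the Wasserstein distance $W_1(\mu,\mu')$ is the supremum of $\int f\,d(\mu-\mu')$ over $1$-Lipschitz $f$. It also equals the $L^1$ distance between the quantile functions.

\begin{definition}
The \emph{query complexity} of an algorithm is the largest number of entries that it reads. Its \emph{sample complexity} is the largest number of distinct indices occurring in its queries. It is \emph{non-adaptive} if it chooses all queries before seeing any answer.
\end{definition}

We use the following standard facts.

\begin{fact}[Lidskii--Mirsky, see~\cite{Bha97}]\label{f:mirsky}
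For symmetric $A$ and $A'$, $\sum_i|\lambda_i(A)-\lambda_i(A')|\le\|A-A'\|_*$.
\end{fact}

\begin{fact}[Matrix Chernoff~\cite{Tro12}]\label{f:chernoff}
Let $X_j$ be independent $k\times k$ PSD matrices with $\|X_j\|\le\xi$ and $\sum_j\E X_j=I$. Then $\frac12I\preceq\sum_jX_j\preceq2I$ except with probability $2ke^{-1/(8\xi)}$.
\end{fact}

\begin{fact}[\cite{Ver18}]\label{f:rmt}
There is a constant $C_0\ge1$ such that:
\begin{itemize}
\item If $G$ is a uniform $n\times d$ sign matrix with $d\le n$, all its singular values lie within $C_0\sqrt d$ of $\sqrt n$, except with probability $2e^{-d}$.
\item If a symmetric $n\times n$ matrix has zero diagonal and independent entries $\zeta$ above it, each with $\E e^{u\zeta}\le e^{u^2/2}$ for all real $u$, its norm is at most $C_0\sqrt n$ with probability $1-o(1)$.
\end{itemize}
\end{fact}

\begin{fact}[Hypercontractivity, see~\cite{OD14}]\label{f:bonami}
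If $f$ is a polynomial of degree two in independent uniform signs and $p\ge2$, then $\|f\|_p\le(p-1)\|f\|_2$.
\end{fact}

\begin{fact}[Square function inequality~\cite{Hit90,Wan91}]\label{f:bdg}
Let $y_1,y_2,\dots,y_Q$ be independent uniform signs, and let $c_r$ be a function of $y_1,\dots,y_{r-1}$. For $p\ge3$,
\[
\Big\|\max_t\Big|\sum_{r\le t}c_ry_r\Big|\Big\|_p\le O(\sqrt p)\cdot\Big\|\Big(\sum_rc_r^2\Big)^{1/2}\Big\|_p .
\]
\end{fact}

\section{Spectrum Estimation Upper Bound: Theorem~\ref{thm:upper}}

Let $K=\lfloor(\ln n)/8\rfloor$. If $\eps^2K<104$, the bounds in Theorem~\ref{thm:upper} allow us to read the whole matrix, so we assume $\eps^2K\ge104$. Set
\[
B=\frac{\eps K}{26}\ge\frac4\eps,\qquad \eta=\frac{nB^2}{16},\qquad s=\Big\lceil\frac{200n^2\ln n}{\eta}\Big\rceil,\qquad t=\Big\lceil\frac{9n}{B^2}\Big\rceil .
\]
A \emph{sampling matrix} is an $s\times n$ matrix whose rows are $\sqrt{n/s}\cdot e_i^\top$ for $s$ independent uniform indices $i\in[n]$.

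\begin{framed}
\noindent\textbf{Spectrum Estimation Algorithm.}

\noindent\textbf{Input:} $n$, $\eps$, and query access to $A\in\calC_n$.\qquad\textbf{Output:} $\tilde\lambda_1\ge\dots\ge\tilde\lambda_n$.
\begin{enumerate}
\item Draw independent sampling matrices $S,T$ and independent lists $I_1,\dots,I_K$ of $t$ uniform indices each. Query all pairs of sampled indices.
\item \textsc{Repair}. Let $W=SAT^\top$ and $\Phi=(W^\top W+\eta I)^{-1}W^\top$. Define
\[
L=AT^\top\Phi SA,\qquad R=A-\tfrac12(L+L^\top),\qquad X=R/(B\sqrt n).
\]
\item \textsc{CountCycles}. For each $k\in[K]$, compute
\[
\hat m_k=\frac{n^{k-1}}{t^k}\sum_{i_1\in I_1,\dots,i_k\in I_k}X(i_1,i_2)X(i_2,i_3)\cdots X(i_k,i_1).
\]
\item Find a distribution $\hat\mu$ on $\{j/n:j\in\mathbb Z,\ |j|\le n\}$ whose $k$-th moment is within $2n^{-1/4}$ of $\hat m_k$ for all $k\in[K]$ (if there is none, take any $\hat\mu$). Let $\tilde\lambda_i$ be $B\sqrt n$ times the average of its non-increasing quantile function over $[\frac{i-1}n,\frac in]$.
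\end{enumerate}
\end{framed}

For sampled $x$ and $y$, the entry $X(x,y)$ depends only on queried entries. Step~3 is a product of $t\times t$ matrices and Step~4 is a linear program, so the running time is polynomial. We state one lemma for each of Steps 2--4 and derive the theorem from them.

\begin{lemma}[\textsc{Repair} Lemma]\label{lem:repair}
With probability $1-o(1)$ over $S$ and $T$:
\begin{itemize}
\item $\|A-R\|_*\le2n^{3/2}/B$,
\item $\|X\|\le1$, and
\item every row of $X$ has norm at most $3/B$.
\end{itemize}
\end{lemma}

\begin{lemma}[\textsc{CountCycles} Lemma]\label{lem:cycles}
Let $X$ be a fixed symmetric matrix with $\|X\|\le1$ whose rows have norm at most $3/B$. Then $\E\hat m_k=\tr(X^k)/n$ and $\Var\hat m_k\le2^k/n$.
\end{lemma}

\begin{lemma}[see~\cite{KV17}]\label{lem:moments}
If the first $K$ moments of two distributions on $[-1,1]$ differ by at most $\delta$ each, their $W_1$ distance is at most $12/K+21\cdot3^K\delta$.
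\end{lemma}
\begin{proof}See Appendix~\ref{app:a}.\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Lemmas~\ref{lem:repair} and~\ref{lem:cycles}]
The algorithm samples $2s+Kt=O(n/(\eps^2\log n))$ indices and queries all pairs among them. Fix $S,T$ satisfying Lemma~\ref{lem:repair}, and let $\mu$ be the uniform distribution on the eigenvalues of $X$. By Lemma~\ref{lem:cycles} and Chebyshev's inequality, every $\hat m_k$ is within $n^{-1/4}$ of the $k$-th moment of $\mu$, except with probability $2^{K+1}/\sqrt n=o(1)$.

Rounding $\mu$ to the grid changes each of these moments by at most $K/n$, so the program in Step~4 is feasible. The moments of its solution are within $3n^{-1/4}$ of those of $\mu$. As $3^K\le n^{0.14}$, Lemma~\ref{lem:moments} gives $W_1(\mu,\hat\mu)\le13/K$. The quantile function of $\mu$ equals $\lambda_i(X)$ on the $i$-th interval of Step~4, so
\[
\sum_i|\lambda_i(R)-\tilde\lambda_i|\le B\sqrt n\cdot n\cdot W_1(\mu,\hat\mu)\le\eps n^{3/2}/2 .
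\]
By Fact~\ref{f:mirsky}, $\sum_i|\lambda_i(A)-\lambda_i(R)|\le2n^{3/2}/B\le\eps n^{3/2}/2$ as well.
\end{proof}

\subsection{The Repair Sub-routine: Proof of Lemma~\ref{lem:repair}}

Every row of $AT^\top$, and every column of $SA$, has squared norm at most $n$. Consider the $n\times(s+n)$ matrix $Z=[AT^\top,\ A]$.

\begin{claim}\label{cl:embed}
With probability $1-o(1)$, all vectors $w$ satisfy
\begin{equation}\label{eq:embed}
\tfrac12\big(|Zw|^2+\eta|w|^2\big)\le|SZw|^2+\eta|w|^2\le2\big(|Zw|^2+\eta|w|^2\big),
\end{equation}
and the same statement holds with $S$ and $T$ exchanged.
\end{claim}
\begin{proof}
Condition on $T$. Let $\Gamma=Z^\top Z+\eta I$, and let $z_j$ be the $j$-th row of $Z$ sampled by $S$, so that $|z_j|^2\le2n$. The matrices $\Gamma^{-1/2}(\frac nsz_jz_j^\top+\frac\eta sI)\Gamma^{-1/2}$ are independent and PSD, and their means sum to $I$. Their norms are at most $2n^2/(s\eta)+1/s\le1/(50\ln n)$, and their dimension is at most $2n^2$. Now apply Fact~\ref{f:chernoff}. The exchanged statement is symmetric.
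\end{proof}

Assume the conclusion of Claim~\ref{cl:embed}. Exchanging $S$ and $T$ turns $L$ into $L^\top$. It therefore suffices to bound the nuclear norm of $L$ and the operator norm and column norms of $A-L$, since the same bounds then hold for $L^\top$ and for the average.

\paragraph{Cost of the repair.} The singular values of $\Phi$ have the form $\sigma/(\sigma^2+\eta)\le1/(2\sqrt\eta)$. Hence
\[
\|L\|_*\le\|AT^\top\|_F\,\|\Phi\|\,\|SA\|_F\le\frac{n^2}{2\sqrt\eta}=\frac{2n^{3/2}}B .
\]

\paragraph{Operator norm.} The exchanged form of~\eqref{eq:embed}, for vectors $w=(0,u)$, gives $AT^\top TA+\eta I\succeq\frac12(A^2+\eta I)$. Fix a unit vector $v$, and let $x^*$ minimize $|AT^\top x-Av|^2+\eta|x|^2$. By the formula for ridge regression, the minimum is
\[
\eta\,v^\top A(AT^\top TA+\eta I)^{-1}Av\le2\eta\,v^\top A(A^2+\eta I)^{-1}Av\le2\eta .
\]
So $w^*=(x^*,-v)$ satisfies $|Zw^*|^2+\eta|w^*|^2\le3\eta$. The vector $\hat x=\Phi SAv$ minimizes $|Wx-SAv|^2+\eta|x|^2$. Thus $\hat w=(\hat x,-v)$ minimizes $|SZw|^2+\eta|w|^2$ among the vectors $w=(x,-v)$. Since $Z\hat w=(L-A)v$, two uses of~\eqref{eq:embed} give
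\[
|(A-L)v|^2\le2\big(|SZ\hat w|^2+\eta|\hat w|^2\big)\le2\big(|SZw^*|^2+\eta|w^*|^2\big)\le12\eta .
\]
Therefore $\|A-L\|\le4\sqrt\eta=B\sqrt n$.

\paragraph{Column norms.} For $w=(x,0)$, inequality~\eqref{eq:embed} gives $|AT^\top x|^2\le2|(W^\top W+\eta I)^{1/2}x|^2$. It follows that
\[
\|AT^\top\Phi\|\le\sqrt2\,\|(W^\top W+\eta I)^{-1/2}W^\top\|\le\sqrt2 .
\]
The columns of $SA$ have norm at most $\sqrt n$, so those of $A-L$ have norm at most $(1+\sqrt2)\sqrt n\le3\sqrt n$. Since $X$ is symmetric, the lemma follows.\qed

\subsection{The CountCycles Sub-routine: Proof of Lemma~\ref{lem:cycles}}

Let $h(i_1,\dots,i_k)=n^{k-1}X(i_1,i_2)\cdots X(i_k,i_1)$. For independent uniform indices, $\E h=\tr(X^k)/n$. The estimate $\hat m_k$ averages $h$ over the $t^k$ ways of choosing one slot from each list, so it is unbiased.

We group pairs of choices by the set $Q\subseteq[k]$ of lists in which they use the same slot. A given $Q$ accounts for at most a $t^{-|Q|}$ fraction of the pairs. The covariance of such a pair is zero if $Q$ is empty, and otherwise it is at most $\E[\E[h\mid i_Q]^2]$.

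Let $|Q|=r\ge1$. Write $j_1,\dots,j_r$ for the indices at the positions in $Q$, let $j_{r+1}=j_1$, and let $g_1,\dots,g_r\ge1$ be the cyclic gaps between these positions. Averaging over the other indices gives
\[
\E[h\mid i_Q]=n^{r-1}\prod_{a=1}^rX^{g_a}(j_a,j_{a+1}).
\]
As $\|X\|\le1$, every row of every $X^g$ with $g\ge1$ has squared norm at most $9/B^2$. We bound the square of the last factor by $9/B^2$, and then sum over $j_r,j_{r-1},\dots,j_1$ in this order:
\[
\E\big[\E[h\mid i_Q]^2\big]=n^{r-2}\sum_{j_1,\dots,j_r}\prod_{a=1}^rX^{g_a}(j_a,j_{a+1})^2\le\frac1n\Big(\frac{9n}{B^2}\Big)^r\le\frac{t^r}n .
\]
Each of the sets $Q$ thus contributes at most $1/n$ to the variance.\qed

\section{Nuclear Norm Lower Bound---Theorem~\ref{thm:lower}}

All our hard distributions are built from the following pair.

\begin{lemma}[Moment-Matching Pair]\label{lem:pair}
There is a constant $C_1$ such that for every integer $K\ge2$ there are distributions $\nu_0,\nu_1$ on $\{0,1,\dots,K^2\}$ with these properties:
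\begin{itemize}
\item Their first $K+1$ moments agree, and their common mean $\kappa$ lies in $[1,C_1]$.
\item $\nu_1(0)=0$ and $\nu_0(0)\ge1/C_1$.
\item $\E_{a\sim\nu_1}\sqrt a-\E_{a\sim\nu_0}\sqrt a\ge c_0$, where $c_0=1/(3C_1)$.
\end{itemize}
\end{lemma}
\begin{proof}See Appendix~\ref{app:b}.\end{proof}

\begin{definition}[Spiked Matrix]
Let $d\le n$ and $\Lambda\le\sqrt n/2$, and let $\rho$ be a distribution on $[-\Lambda,\Lambda]$. A matrix $Y\sim\calD(n,d,\rho)$ is drawn as follows. Take independent $\theta_1,\dots,\theta_d\sim\rho$ and independent uniform $g_1,\dots,g_d\in\{\pm1\}^n$, and let
\[
M=\frac1{\sqrt n}\sum_{i=1}^d\theta_ig_ig_i^\top .
\]
Note that $|M(x,y)|\le n/2$. For each pair $x<y$, draw $n^2$ independent signs of mean $M(x,y)/n$, and let $Y(x,y)=Y(y,x)$ be their sum divided by $n$. The diagonal of $Y$ is zero. We write $G$ for the matrix with columns $g_1,\dots,g_d$.
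\end{definition}

Given $M$, the differences $\zeta=Y(x,y)-M(x,y)$ for $x<y$ are independent and centered. They have variance at most $1$, and $\E e^{u\zeta}\le e^{u^2/2}$ by Hoeffding's lemma. We use sums of signs in place of Gaussian noise because this makes the likelihood multilinear.

\begin{lemma}[Indistinguishability Lemma]\label{lem:indist}
There is a constant $c>0$ such that the following holds for large $n$. Let $d\le n$ and $1\le\Lambda\le\sqrt n/2$. Let $\rho_0,\rho_1$ be distributions on $[-\Lambda,\Lambda]$ whose first $\lceil2\log_2n\rceil$ moments agree. If an adaptive algorithm makes $q\le cn^2/(\Lambda^4\log^2n)$ queries, its acceptance probabilities on $\calD(n,d,\rho_0)$ and $\calD(n,d,\rho_1)$ differ by at most $2/n$. For non-adaptive algorithms, this holds whenever $q\le cn^2/\Lambda^4$.
\end{lemma}

\subsection{Query Complexity Lower Bound Distributions}

\paragraph{Description of the distributions.} Let $K=\lceil2\log_2n\rceil$ and $d=\lfloor\gamma n\rfloor$, where the constants $\gamma,\beta,\tau$ are chosen below. For $j\in\{0,1\}$, let $\rho_j$ be the distribution of $\pm\beta\sqrt a$, with a uniform sign and $a\sim\nu_j$. Draw $Y\sim\calD(n,d,\rho_j)$ and clip every entry to $[-\tau,\tau]$, obtaining $Y'$. The input is $A=Y'/\tau\in\calC_n$.

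\begin{claim}\label{cl:gap}
Let $v_j=\beta\gamma\,\E_{\nu_j}\sqrt a$. For suitable absolute constants $\gamma,\beta,\tau$ and large $n$, we have $v_1-v_0\ge250$, and $\big|\|Y'\|_*-v_jn^{3/2}\big|\le75n^{3/2}$ with probability at least $0.99$.
\end{claim}
\begin{proof}
Choose $\gamma$ so that $((1+C_0\sqrt\gamma)^2-1)\sqrt{C_1}\le c_0/6$, and let $\beta=250/(c_0\gamma)$. Then $v_1-v_0\ge250$.

With $D=\mathrm{diag}(\theta_i)$ we have $M=GDG^\top/\sqrt n$. The nuclear norm of $GDG^\top$ lies between $\sigma_{\min}(G)^2\|D\|_*$ and $\sigma_{\max}(G)^2\|D\|_*$. By Chebyshev's inequality, $\|D\|_*=(v_j\pm o(1))n$ with probability $1-o(1)$. Since $v_j\le\beta\gamma\sqrt{C_1}$, Fact~\ref{f:rmt} shows that with probability $1-o(1)$,
\[
\big|\|M\|_*-v_jn^{3/2}\big|\le(\beta\gamma c_0/6+o(1))\,n^{3/2}\le50n^{3/2}.
\]

Each entry of $M$ is a sum of $d$ independent symmetric terms, with second moments at most $\beta^2C_1/n$ and fourth moments at most $\beta^4C_1K^2/n^2$. So the entries of $M$, and hence those of $Y$, have fourth moments bounded by a constant. As $(Y(x,y)-Y'(x,y))^2\le Y(x,y)^4/\tau^2$, we can choose $\tau$ so that this has mean at most $1$. Each off-diagonal entry of $Y'-M$ then has second moment at most $4$, and the diagonal contributes $O(n)$ in total. Thus $\E\|Y'-M\|_F^2\le5n^2$. By Markov's inequality, $\|Y'-M\|_*\le\sqrt n\|Y'-M\|_F\le25n^{3/2}$ with probability at least $0.992$.
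\end{proof}

\begin{proof}[Proof of the query bounds in Theorem~\ref{thm:lower} assuming Lemma~\ref{lem:indist}]
Let $\eps_0\le40/\tau$. By Claim~\ref{cl:gap}, comparing an estimate of $\|A\|_*$ with $(v_0+v_1)n^{3/2}/(2\tau)$ identifies $j$ with probability at least $2/3-0.01$. A query to $A$ is simulated by one query to $Y$. The odd moments of $\rho_0$ and $\rho_1$ vanish, and their even moments agree up to order $2K+2$. Lemma~\ref{lem:indist} with $\Lambda=\beta K=O(\log n)$ gives both bounds.
\end{proof}

\subsection{Changing One Spike at a Time: Proof of Lemma~\ref{lem:indist}}

Adaptivity is handled entirely by the next lemma.

\begin{lemma}[Cancellation under Adaptive Queries]\label{lem:tree}
Let $y\in\{\pm1\}^m$ be uniform. Suppose a deterministic adaptive algorithm reads distinct coordinates $b_1,\dots,b_Q$ of $y$, and let $H_t=\{b_1,\dots,b_t\}$. For a family $\calF$ of $\ell$-element subsets of $[m]$, define
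\[
Z_\calF(t)=\sum_{F\in\calF,\,F\subseteq H_t}\ \prod_{b\in F}y_b,\qquad N_\calF(t)=\big|\{F\in\calF:F\subseteq H_t\}\big|,\qquad \Psi_\calF=\max_{0\le t\le Q}\frac{|Z_\calF(t)|}{\sqrt{N_\calF(t)}},
\]
where $0/0=0$. With $p=3+\ln m$, we have $\|\Psi_\calF\|_p\le(C_2\sqrt p)^\ell$ for an absolute constant $C_2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:indist} assuming Lemma~\ref{lem:tree}]
We change the distributions of $\theta_1,\dots,\theta_d$ from $\rho_0$ to $\rho_1$ one at a time, and show that each step changes the acceptance probability by at most $2/n^2$. Consider the step for one spike $(\theta,g)$. Condition on all other spikes, and let $M'$ be their contribution to $M$.

Let $\vartheta=2\theta/n^{3/2}$. Each sign attached to a pair $\{x,x'\}$ has mean $M'(x,x')/n+\vartheta g(x)g(x')/2$. We may generate it by tossing a fair coin and returning either a sign of mean $2M'(x,x')/n\in[-1,1]$, or a \emph{raw} sign of mean $\vartheta g(x)g(x')$. Now fix all randomness except $\theta$, $g$ and the raw signs. We obtain a deterministic algorithm with output $f\in\{0,1\}$, which we may assume reads all $n^2$ raw signs of exactly $q$ distinct pairs. There are $m\le n^4$ raw signs in all.

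For a raw sign $b$ attached to $\{x,x'\}$, let $\chi_b(g)=g(x)g(x')$. Call a set $F$ of raw signs \emph{even} if every index lies in an even number of their pairs, counted with multiplicity. Then $\E_g\prod_{b\in F}\chi_b(g)$ is $1$ if $F$ is even and $0$ otherwise. Let $\calF_\ell$ be the family of even sets of size $\ell$, and let $H=H_Q$ be the set of signs read. Given $\theta$, the acceptance probability is
\begin{equation}\label{eq:poly}
\E_y\Big[f\cdot\E_g\prod_{b\in H}\big(1+\vartheta y_b\chi_b(g)\big)\Big]=\sum_{\ell\ge0}\vartheta^\ell\,\E_y\big[f\cdot Z_{\calF_\ell}(Q)\big],
\end{equation}
where $y$ is uniform. The coefficients on the right do not depend on $\theta$.

We next count the even sets. In the expansion of $(\sum_{b\in H}\chi_b)^\ell$, every term has non-negative mean and every even $\ell$-subset of $H$ appears $\ell!$ times. Also $\sum_{b\in H}\chi_b$ is $n^2$ times a sum of $q$ distinct monomials $g(x)g(x')$. By Fact~\ref{f:bonami}, for $\ell\ge2$ and every possible $H$,
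\[
N_{\calF_\ell}(Q)\le\frac1{\ell!}\E_g\Big(\sum_{b\in H}\chi_b\Big)^\ell\le\frac{(\ell n^2\sqrt q)^\ell}{\ell!}\le(en^2\sqrt q)^\ell .
\]
By Lemma~\ref{lem:tree}, for $\ell\ge2$ the $\ell$-th term of~\eqref{eq:poly} has absolute value at most
\[
\Big(\frac{2\Lambda}{n^{3/2}}\cdot C_2\sqrt p\cdot\sqrt e\,nq^{1/4}\Big)^\ell=O\Big(\frac{\Lambda^4q\log^2n}{n^2}\Big)^{\ell/4}\le2^{-\ell},
\]
provided $c$ is small enough. The terms with $\ell\le\lceil2\log_2n\rceil$ have the same mean under $\rho_0$ and $\rho_1$. The remaining terms change the mean by at most $2\sum_{\ell>\lceil2\log_2n\rceil}2^{-\ell}\le2/n^2$.

For a non-adaptive algorithm $H$ is fixed, so $\E Z_{\calF_\ell}(Q)^2=N_{\calF_\ell}(Q)$ by orthogonality. The factor $C_2\sqrt p$ is then not needed.
\end{proof}

\subsection{Cancellation under Adaptive Queries: Proof of Lemma~\ref{lem:tree}}

We fix the algorithm and use induction on $\ell$. For $\ell=0$ we have $\Psi_\calF\le1$. Let $\ell\ge1$, and for each $b\in[m]$ consider the family $\calF^b=\{F\setminus\{b\}:b\in F\in\calF\}$. Let $\Psi'=\max_b\Psi_{\calF^b}$. Bounding the $p$-th power of a maximum by the sum of the $p$-th powers, and using $(m+1)^{1/p}\le e$, we get
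\[
\|\Psi'\|_p\le e\,(C_2\sqrt p)^{\ell-1}.
\]
Group the sets $F\subseteq H_t$ by the element that was read last. This gives
\[
Z_\calF(t)=\sum_{r\le t}c_r\,y_{b_r},\qquad N_\calF(t)=\sum_{r\le t}n_r,\qquad\text{where } c_r=Z_{\calF^{b_r}}(r-1),\quad n_r=N_{\calF^{b_r}}(r-1).
\]
The answers $y_{b_1},y_{b_2},\dots$ are independent uniform signs. The first $r-1$ of them determine $b_r$, and hence $c_r$, $n_r$ and $N_\calF(r)$. Moreover $c_r^2\le(\Psi')^2n_r$.

For $j=0,1,\dots,m$, define the stopped sum
\[
Z^{(j)}(t)=\sum_{r\le t}\mathbf 1\{N_\calF(r)\le2^j\}\,c_r\,y_{b_r}.
\]
Since $N_\calF$ is non-decreasing, the squares of its coefficients sum to at most $2^j(\Psi')^2$. By Fact~\ref{f:bdg},
\[
\big\|2^{-j/2}\max_t|Z^{(j)}(t)|\big\|_p\le O(\sqrt p)\,\|\Psi'\|_p .
\]
Whenever $N_\calF(t)\ge1$, some $j\le m$ satisfies $N_\calF(t)\le2^j<2N_\calF(t)$, and for this $j$ we have $Z_\calF(t)=Z^{(j)}(t)$. Thus $\Psi_\calF\le\sqrt2\max_j2^{-j/2}\max_t|Z^{(j)}(t)|$. The maximum over $m+1$ values of $j$ costs another factor $e$ in the $p$-norm. Altogether $\|\Psi_\calF\|_p\le O(\sqrt p)\,(C_2\sqrt p)^{\ell-1}$, where the implied constant does not depend on $C_2$. Taking $C_2$ to be this constant completes the induction.\qed

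\subsection{Sample Complexity Lower Bound Distributions}

\paragraph{Description of the distributions.} Let $m=\lfloor n/2\rfloor$, $K=\lceil2\log_2n\rceil$ and $d=\lceil(m+m^{2/3})/\kappa\rceil=\Theta(n)$. The $m\times m$ Hartley matrix, with entries $\cos(2\pi xy/m-\pi/4)$, has orthogonal rows of squared norm $m/2$.

Draw $a_1,\dots,a_d\sim\nu_j$ independently, and form a population with $a_i$ items of type $i$. By Chebyshev's inequality, its size $N$ lies in $[m,m+3m^{2/3}]$ with probability $1-o(1)$. If $N<m$, let $U=0$. Otherwise take the first $m$ items in a uniformly random order, and assign distinct uniformly random Hartley rows to the types that occur among them. Let $U$ be the resulting $m\times m$ matrix. The input is $A=\left(\begin{smallmatrix}0&U\\U^\top&0\end{smallmatrix}\right)$, padded with zeros if $n$ is odd.

\begin{proof}[Proof of the sample bound in Theorem~\ref{thm:lower}]
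If type $i$ occurs $a_i'$ times in $U$, then $\|A\|_*=\sqrt{2m}\sum_i\sqrt{a_i'}$. When $N\ge m$ we have $0\le\sum_i(\sqrt{a_i}-\sqrt{a_i'})\le N-m$. Hence $\|A\|_*=\sqrt{2m}\,d\,(\E_{\nu_j}\sqrt a\pm o(1))$ with probability $1-o(1)$. The values for $j=0$ and $j=1$ differ by $\Omega(n^{3/2})$, so for small enough $\eps_0$ an estimator identifies $j$ with probability $2/3-o(1)$.

Let $\alpha=1/(25K)$, and suppose the algorithm uses at most $u=\lfloor\alpha m/2\rfloor$ samples. We reveal each row of $U$ that it touches in full. The rows are exchangeable, so we may assume that it sees the first $u$ rows. Now keep each item of the population independently with probability $\alpha$, and let $\hat a_i$ be the number of kept items of type $i$. With probability $1-o(1)$ at least $u$ items are kept, and a uniform ordered $u$-tuple of these is a uniform ordered $u$-tuple of the population. So the view of the algorithm can be generated from $(\hat a_1,\dots,\hat a_d)$, up to $o(1)$ in total variation.

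The $\hat a_i$ are independent, and by inclusion--exclusion,
\[
\Pr[\hat a_i=r]=\sum_{k\ge r}(-1)^{k-r}\binom kr\alpha^k\,\E_{a\sim\nu_j}\binom ak .
\]
The terms with $k\le K+1$ do not depend on $j$. The two distributions of $\hat a_i$ are therefore at $\ell_1$ distance at most $\sum_{k>K}(2\alpha)^k(eK^2/k)^k\le\sum_{k>K}4^{-k}\le n^{-4}$. Summing over $i$, the two views are at distance $o(1)$, a contradiction. Thus more than $u=\Omega(n/\log n)$ samples are needed.
\end{proof}

\section{PSD Testing Lower Bound---Theorem~\ref{thm:psd}}

We first construct hard matrices of dimension $m=\Theta(1/\eps)$ and then blow them up.

\paragraph{Description of the distributions.} Let $K=\lceil2\log_2m\rceil$, $d=\lfloor m/(16C_0^2)\rfloor$ and $\beta=8C_0+12$. Let $\rho_j$ be the distribution of $\beta(a-\frac12)$ for $a\sim\nu_j$, so that $\Lambda=\beta K^2$. Draw $Y\sim\calD(m,d,\rho_j)$ and set
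\[
Y^+=Y+\big(\Delta+(C_0+1)\sqrt m\big)I,\qquad\text{where }\Delta=\beta d(\kappa-\tfrac12)/\sqrt m=O(\sqrt m).
\]
The shift does not depend on $j$.

\begin{claim}\label{cl:psd}
With probability $1-o(1)$, all entries of $Y^+$ are $O(\sqrt m)$ in absolute value, and:
\begin{itemize}
\item If $j=1$, then $Y^+\succeq0$.
\item If $j=0$, then $Y^+$ has at least $d/(2C_1)$ eigenvalues that are at most $-\sqrt m$.
\end{itemize}
\end{claim}
\begin{proof}
All the events below have probability $1-o(1)$. The off-diagonal entries of $Y$ are centered and subgaussian with variance proxy $1+\Lambda^2$, so a union bound gives the first assertion.

Every diagonal entry of $M$ equals $\sum_i\theta_i/\sqrt m$. This has mean $\Delta$ and variance at most $\Lambda^2$, so it is within $\sqrt m$ of $\Delta$. By Fact~\ref{f:rmt}, the off-diagonal part of $Y-M$ has norm at most $C_0\sqrt m$. Hence
\[
M\preceq Y^+\preceq M+(2C_0+2)\sqrt m\,I .
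\]
If $j=1$, then every $\theta_i$ is positive and $M\succeq0$.

If $j=0$, the set $J=\{i:\theta_i=-\beta/2\}$ has size at least $d/(2C_1)$. Also $\sigma_{\min}(G)^2\ge m/2$ by Fact~\ref{f:rmt}. The vectors $v$ in the column space of $G$ for which $G^\top v$ is supported on $J$ form a subspace of dimension $|J|$. On this subspace,
\[
v^\top Mv=-\frac{\beta|G^\top v|^2}{2\sqrt m}\le-(2C_0+3)\sqrt m\,|v|^2 ,
\]
and the min-max principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:psd}]
Divide $Y^+$ by a large enough constant times $\sqrt m$, and clip its entries to $[-1,1]$. With probability $1-o(1)$ nothing is clipped. Replace each entry by a constant block of side $\lfloor n/m\rfloor\ge n/(2m)$, and pad with zeros to obtain $A\in\calC_n$. This multiplies the non-zero eigenvalues by $\lfloor n/m\rfloor$.

By Claim~\ref{cl:psd}, with probability $1-o(1)$ the matrix $A$ is PSD if $j=1$, and is $(c_1/m)$-far from PSD if $j=0$, for a constant $c_1\in(0,1)$. Take $m=\lfloor c_1/\eps\rfloor\le n$. A query to $A$ is simulated by at most one query to $Y$, so by Lemma~\ref{lem:indist} a tester needs $\Omega(m^2/(K^8\log^2m))=\Omega(m^2/\log^{10}m)$ queries.
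\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:moments}}\label{app:a}

Let $f$ be $1$-Lipschitz on $[-1,1]$, and assume without loss of generality that $f(0)=0$. By Jackson's theorem (see~\cite{Riv81}), some polynomial $P$ of degree at most $K$ satisfies $|f-P|\le6/K$ on $[-1,1]$. Then $|P|\le7$ there, so its coefficients in the Chebyshev basis are at most $14$ in absolute value. By the recurrence $T_{k+1}=2xT_k-T_{k-1}$, the absolute values of the monomial coefficients of $T_k$ sum to at most $3^k$. Those of $P$ therefore sum to at most $21\cdot3^K$. The integrals of $P$ under the two distributions differ by at most $21\cdot3^K\delta$, and replacing $P$ by $f$ adds at most $12/K$.\qed

\section{Proof of Lemma~\ref{lem:pair}}\label{app:b}

Let $V=\{1,4,9,\dots,K^2\}\cup\{2,3\}$. For $a\in V$, let $w_a=\prod_{a'\in V\setminus\{a\}}a'/(a'-a)$. By Lagrange interpolation,
\begin{equation}\label{eq:lagrange}
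\sum_{a\in V}w_aP(a)=P(0)\qquad\text{for all polynomials $P$ of degree at most $K+1$.}
\end{equation}
For $j\in[K]$, we have $\prod_{i\in[K]\setminus\{j\}}i^2/|i^2-j^2|=2(K!)^2/((K-j)!\,(K+j)!)\le2$. Hence $|w_{j^2}|\le12/|(j^2-2)(j^2-3)|$. Also $|w_2|$ and $|w_3|$ are at most $3\prod_{i\ge2}(1-3/i^2)^{-1}$, which is finite. So $\sum_aa|w_a|\le C_1$ for an absolute constant $C_1$.

Write $w_a=w_a^+-w_a^-$ for the positive and negative parts, and let $w=\sum_aw_a^+$. Since $\sum_aw_a=1$, we have $1\le w\le C_1$, and
\[
\nu_1=\frac1w\sum_aw_a^+\delta_a,\qquad\nu_0=\frac1w\Big(\delta_0+\sum_aw_a^-\delta_a\Big)
\]
are probability distributions. The first two properties follow from~\eqref{eq:lagrange} and the bounds above.

For the third, fix $z>0$ and apply~\eqref{eq:lagrange} to the polynomial $P(x)=\frac1{x+z}\big(1-\prod_{a\in V}\frac{a-x}{a+z}\big)$, which has degree $K+1$ and satisfies $P(a)=1/(a+z)$ on $V$. Together with $\sum_aw_a=1$ and $\sum_a1/a\le5/2$, this gives
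\[
\sum_aw_a\frac a{a+z}=\prod_a\frac a{a+z}\ge e^{-5z/2}.
\]
Finally, $\sqrt a=\frac1\pi\int_0^\infty\frac a{a+z}z^{-1/2}\,dz$, so
\[
w\,\big(\E_{\nu_1}\sqrt a-\E_{\nu_0}\sqrt a\big)=\sum_aw_a\sqrt a\ge\frac1\pi\int_0^\infty e^{-5z/2}z^{-1/2}\,dz=\sqrt{\frac2{5\pi}}>\frac13 .
\]
Dividing by $w\le C_1$ completes the proof.\qed

\end{document}
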